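\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand \la{\lambda}
\newcommand \Ric{\mathrm{Ric}}
\newcommand \Tr{\mathrm{Tr}}
\newcommand \vol{\mathrm{vol}}
\newcommand \inj{\mathrm{inj}}
\newcommand \id{\mathrm{id}}
\newcommand \cE{\mathcal{E}}
\newcommand \cR{\mathcal{R}}
\newcommand \cL{\mathcal{L}}
\newcommand \one{\mathbf{1}}
\newcommand \vp{\varphi}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Harmonic manifolds and a sharp spectral bound\\ for the volume of balls
\footnote{2020 \emph{Mathematics Subject Classification.} Primary: 53C25, 58J50.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{harmonic} manifold, the volume density of geodesic polar coordinates is a function of the radius alone. We show that these manifolds are exactly the extremals of an inequality valid on every complete Riemannian manifold: the volume of a ball is bounded from below by a quantity determined by the heat kernel at its center. The deficit vanishes to twice the order of the first Ledger condition that fails, and its leading coefficient is the integral of an explicit square. On a closed manifold, the mean volume of balls is bounded from below in terms of the Laplace spectrum, with equality for small radii if and only if the manifold is flat or locally rank-one symmetric.
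\end{abstract}

\section{Introduction}\label{s:intro}

Throughout the paper, $M^n$ is a complete connected Riemannian manifold, $n \ge 2$. In normal coordinates $y \in T_xM$, its volume element has the form $\theta(x,y)\,dy$. For a unit vector $X \in T_xM$, the \emph{volume density function} is $V_{x,X}(t) = t^{n-1}\theta(x,tX)$.

\begin{definition*}
The manifold $M$ is \emph{harmonic} if, for small $t$, the density $V_{x,X}(t)$ is a function of $t$ only.
\end{definition*}

Write the Taylor series of $\theta$ at $y=0$ as $1+\theta_2+\theta_3+\dots$, with $\theta_j(x,y)$ homogeneous of degree $j$ in $y$. The \emph{Ledger condition of order $j$} requires $\theta_j$ to be constant on the unit tangent bundle. Since $\theta_2=-\frac16\Ric(y,y)$, the first of them is the Einstein condition. Einstein metrics are analytic \cite{DK}, so harmonicity is equivalent to the whole sequence of Ledger conditions (see \cite[Ch.~6]{B}).

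Lichnerowicz asked whether a harmonic manifold must be flat or locally rank-one symmetric. We shall need the following results.
\begin{enumerate}[(a)]
\item The answer is positive for closed manifolds. For a finite fundamental group this is due to Szab\'o \cite{S}. The remaining case was settled by Wan \cite[Theorem~1.1]{W}, after \cite{BCG, K}.
\item The answer is negative in general: the Damek-Ricci spaces \cite{DR} are harmonic, and most of them are not symmetric.
\item A simply connected homogeneous harmonic manifold is flat, rank-one symmetric, or a Damek-Ricci space. Nikolayevsky \cite{N} proved this for nonpositive curvature, and Heber \cite{H} in general.
\end{enumerate}

The Ledger conditions compare different directions at a point. So do other known tests for harmonicity, such as the one by the volumes of tubes \cite{CH}. It is natural to ask for a test by scalar data, and there are two classical candidates.

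1. Can a harmonic manifold be recognized by the volumes of its small balls?

2. Can it be recognized by the spectrum, or by the heat kernel on the diagonal?

For the flat model, the first question is the conjecture of Gray and Vanhecke \cite{GV}. For the round sphere, the second one was answered by Tanno \cite{T} in dimensions $n\le 6$. As far as we know, both are open in general. The local form of the second question has a negative answer: the product of the unit sphere $S^3$ and the hyperbolic space $H^3$ of curvature $-1$ has the same heat invariants as $\mathbb{R}^6$.

We prove that the two sets of data are related by a universal inequality, and that harmonicity is precisely its case of equality.

Let $\Delta\ge0$ be the Laplacian and $p_t$ the heat kernel. The \emph{spectral measure} $\mu_x$ at $x$ is the measure on $[0,\infty)$ for which $p_t(x,x)=\int e^{-t\la^2}d\mu_x(\la)$. Let $\cE_r$ be the space of functions
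\begin{equation}\label{eq:F}
F(\la)=\int f(t)\cos\la t\,dt,\qquad f\in C_c^\infty(-r,r)\ \text{real and even}.
\end{equation}
For a measure $\mu$ on $[0,\infty)$, put
\begin{equation}\label{eq:W}
W(\mu,r)=\Bigl(\inf\Bigl\{\int F^2\,d\mu\ :\ F\in\cE_r,\ F(0)=1\Bigr\}\Bigr)^{-1}.
\end{equation}

To treat a single center and an average over centers at once, fix a Borel probability measure $m$ on $M$ with compact support $K$. The main examples are a point mass and the normalized volume of a closed manifold. Let $S_K$ be the set of unit vectors based in $K$, with the probability measure induced by $m$, and let $\inj\, K$ be the least injectivity radius at the points of $K$. Set
$$
v(r)=\int \vol\, B(x,r)\,dm(x),\qquad \mu=\int\mu_x\,dm(x),\qquad D(r)=v(r)-W(\mu,r).
$$

\begin{theorem*}
\emph{1.} For every $r>0$, we have $v(r)\ge W(\mu,r)$.

\emph{2.} Let $0<R\le\inj\, K$. If $D(r)=0$ for one radius $r<R$, then $V_{x,X}(r)$ is constant on $S_K$. The deficit $D$ vanishes on $(0,R)$ if and only if $V_{x,X}(t)$ is constant on $S_K$ for each $t\in(0,R)$.

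\emph{3.} Let $J\ge2$, and suppose that $\theta_j$ is constant on $S_K$ for all $j<J$. Put $Q=\theta_J-\bar\theta_J|y|^J$, where $\bar\theta_J$ is the mean of $\theta_J$ over $S_K$. Then $D(r)=c\,r^{n+2J}+O(r^{n+2J+1})$ as $r \to 0$, where
\begin{equation}\label{eq:c}
c=\frac14\int_K\int_{|y|<1}\Bigl(\sum_{0\le k\le J/2}\frac{(J-k-1)!}{4^k\,k!\,(J-1)!}\,(1-|y|^2)^k\,\nabla^{2k}Q\Bigr)^2dy\,dm(x)
\end{equation}
and $\nabla^2=\sum_i\partial^2/\partial y_i^2$. Moreover, $c=0$ if and only if $\theta_J$ is constant on $S_K$.
\end{theorem*}

There is no assumption on the curvature, and in assertion 1 none on the injectivity radius. For closed manifolds, the Theorem and (a) give a dichotomy.

\begin{corollary}\label{c:closed}
Let $M$ be closed, with Laplace eigenvalues $\la_0^2\le\la_1^2\le\dots$, and let $\mathbf{P}(r)$ be the probability that two independent uniformly distributed points of $M$ are at distance less than $r$. Then
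\begin{equation}\label{eq:closed}
\mathbf{P}(r)\ \ge\ \Bigl(\inf\Bigl\{\sum\nolimits_i F(\la_i)^2\ :\ F\in\cE_r,\ F(0)=1\Bigr\}\Bigr)^{-1}\qquad\text{for all } r>0.
\end{equation}
If $M$ is flat or locally rank-one symmetric, equality holds for all $r<\inj\, M$. Otherwise, as $r\to0$, the difference of the two sides is asymptotic to a positive multiple of $r^{n+2J}$, where $J$ is the order of the first Ledger condition that fails.
\end{corollary}

\begin{corollary}\label{c:iso}
Let a closed manifold $M$ be isospectral to a closed manifold $N$ which is flat or locally rank-one symmetric. For every $r<\inj\, N$, the mean volume of the balls of radius $r$ in $M$ is at least the volume of such a ball in $N$. If equality holds along a sequence of radii tending to zero, then $M$ is locally isometric to $N$.
\end{corollary}

No Einstein or holonomy assumption is made on $M$, even when $N$ is modelled on a complex, quaternionic or octonionic space. There is also a local statement, which covers the Damek-Ricci spaces. Define the \emph{heat invariants} $a_k$ by $p_t(x,x)\sim(4\pi t)^{-n/2}\sum_k a_k(x)t^k$.

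\begin{corollary}\label{c:local}
Let $N^n$ be a complete harmonic manifold, $o \in N$, $x\in M$ and $p\ge2$. Suppose that
$$
a_k(x)=a_k(o)\ \text{ for } k\le p,\qquad \vol\, B(x,r)=\vol\, B(o,r)+O(r^{n+2p+1}).
$$
Then $V_{x,X}(t)=V_o(t)\bigl(1+O(t^{p+1})\bigr)$ for every unit vector $X \in T_xM$, where $V_o$ is the density of $N$. If the hypothesis holds for all $x$ and $p$, then $M$ is harmonic, with the same density as $N$.
\end{corollary}

In particular, by (c), a simply connected homogeneous manifold with the heat invariants and the ball volumes of a Damek-Ricci space is itself a Damek-Ricci space (the real hyperbolic spaces being included).

The two questions above are not answered here. We show that the two kinds of data suffice together, and we do not decide whether the volumes alone, or the spectrum alone, are enough.

The closest earlier result that we know belongs to graph theory. The spectral excess theorem of Fiol and Garriga \cite{FG} (see also \cite{vD}) characterizes distance-regular graphs by the equality of a mean count of vertices with a number computed from the spectrum. Assertions 1 and 2 are a Riemannian counterpart of it, with $\cE_r$ in place of the polynomials of a given degree. The extremal problem \eqref{eq:W} is the one by which Krein recovers the mass of a string from its spectral measure \cite{DM}. The use of finite propagation speed follows \cite{CGT}, and the operator $T$ below is a transmutation operator in the sense of Gelfand and Levitan. For $J=2$, assertion 3 can be compared with the classical formulas for $a_2$ and for the second volume coefficient \cite{GV}; we do this after Lemma~\ref{l:expansion}.

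Section~\ref{s:plan} outlines the argument, and Section~\ref{s:proof} supplies the details.

\section{Plan of the proof}\label{s:plan}

Let $P=\sqrt\Delta$. For $F\in\cE_r$, the kernel $F(P)(x,\cdot)$ is supported in $B(x,r)$. Its integral is $F(0)$, and the square of its $L^2$-norm is $\int F^2d\mu_x$. It follows that $D(r)$ is the squared $L^2$-distance from the constant function $\one$ on the ball to the space of these kernels (Lemma~\ref{l:distance}). This gives assertion 1.

To decide when the distance is zero, we parametrize $F$ by the radial function $\vp$ on $\mathbb{R}^n$ whose Fourier transform it is, and write $T\vp$ for the kernel of $F(P)$. By the Hadamard parametrix, $T$ is the multiplication by $\theta^{-1/2}$ plus a compact operator of Volterra type, which integrates from the given radius outwards (Lemma~\ref{l:T}). Hence $T$ has closed range, and $D(r)=0$ means that $T\vp=\one$ has a solution. The Volterra term tends to zero at the boundary sphere, so $\theta$ is constant there. Conversely, if $\theta$ is radial, then $T$ preserves radial functions, and the Fredholm alternative provides a solution (Lemma~\ref{l:equality}).

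For assertion 3 we regard $T$ as a perturbation of an operator that preserves radial functions. The leading non-radial term of each Hadamard coefficient is a multiple of an iterated Euclidean Laplacian of $Q$ (Lemma~\ref{l:coefficients}). So the leading term of the perturbation takes values orthogonal to the radial functions, and no choice of $\vp$ can compensate for it. Its squared norm is \eqref{eq:c} (Lemma~\ref{l:expansion}).

Finally, Lemma~\ref{l:heat} shows that the behaviour of $W(\mu,r)$ as $r\to0$ depends only on the heat invariants. The Corollaries then follow.

\section{Proof}\label{s:proof}

\subsection{Notations and basic facts}\label{ss:facts}

For $F\in\cE_r$ given by \eqref{eq:F}, we have $F(P)=\int f(t)\cos(tP)\,dt$. As $F$ is rapidly decreasing, this operator has a smooth real symmetric kernel $F(P)(x,z)$, and $F(P)(x,x)=\int F\,d\mu_x$.

\begin{lemma}\label{l:distance}
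For every $r>0$,
\begin{equation}\label{eq:distance}
D(r)=\inf_{F\in\cE_r}\int_K\int_{B(x,r)}\bigl(1-F(P)(x,z)\bigr)^2\,dz\,dm(x).
\end{equation}
In particular, $D(r)\ge0$.
\end{lemma}

\begin{proof}
Waves on a complete manifold propagate with speed at most one \cite{CGT}, so $F(P)(x,\cdot)$ is supported in $B(x,r)$. Choose $\chi\in C_c^\infty(M)$ equal to $1$ on $B(x,r)$. The constant $1$ solves the wave equation, so local uniqueness gives $(\cos(tP)\chi)(x)=1$ for $|t|<r$. Therefore
$$
\int F(P)(x,z)\,dz=\int f(t)\,dt=F(0),\qquad
\int F(P)(x,z)^2\,dz=F^2(P)(x,x)=\int F^2d\mu_x .
$$
Thus the double integral in \eqref{eq:distance} equals $v(r)-2F(0)+\int F^2d\mu$. If $F(0)=0$, this is at least $v(r)$. If $F(0)=1$, the kernels are nonzero, so $\int F^2d\mu>0$, and the minimum over the real multiples of $F$ is $v(r)-(\int F^2d\mu)^{-1}$. Now take the infimum over $F$.
\end{proof}

This proves assertion 1 of the Theorem.

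From now on, $r\le r_0$ for some fixed $r_0<\inj\, K$. Constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $r$ or on $x \in K$. We write $\rho=|y|$ and identify a radial function with the corresponding function of $\rho$. Let $\cR_r$ be the space of radial functions in $L^2(\mathbb{R}^n)$ that vanish for $\rho \ge r$. Let $\cL_r$ be the $L^2$-space of the set $\{(x,y):x\in K,\ y\in T_xM,\ |y|<r\}$, with the measure $\theta\,dy\,dm$. The map
$$
U:\cR_r\to\cL_r,\qquad U\vp=\theta^{-1/2}\vp,
$$
is an isometric embedding. On $\cR_r$, define
$$
(I\vp)(\rho)=\frac12\int_\rho^r s\,\vp(s)\,ds .
$$
Its kernel with respect to $s^{n-1}ds$ is $\frac12s^{2-n}$ for $s>\rho$, and zero otherwise. The integral of the square of this kernel is $r^4/(16n)$. So $I$ is a Hilbert-Schmidt operator, and
\begin{equation}\label{eq:I}
\|I\|\le r^2,\qquad I^k\one=\frac{(r^2-\rho^2)^k}{4^kk!}.
\end{equation}

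Let $\vp$ be smooth, radial and compactly supported in $\{\rho<r\}$. Its Fourier transform is $F(|\xi|)$, where $F$ is given by \eqref{eq:F} with
\begin{equation}\label{eq:abel}
f(t)=\int_{\mathbb{R}^{n-1}}\vp(t,z')\,dz' .
\end{equation}
By the Paley-Wiener theorem, every $F\in\cE_r$ arises in this way from exactly one $\vp$. Since $\nabla(I\vp)=-\frac12y\,\vp$, the function $I\vp$ corresponds to $-(2\la)^{-1}F'(\la)$. We put
$$
(T\vp)(x,y)=F(P)(x,\exp_xy).
$$

\subsection{The transmutation operator and the case of equality}\label{ss:T}

We use the Hadamard parametrix in the following form (see \cite{Be}, \cite[\S\S17.4, 17.5]{Ho}). Let $u_k(x,y)$ be the smooth solutions of
\begin{equation}\label{eq:transport}
u_0=\theta^{-1/2},\qquad \bigl(\rho\partial_\rho+k+\tfrac12\rho\partial_\rho\log\theta\bigr)u_k=-\Delta u_{k-1}\quad(k\ge1),
\end{equation}
with $\Delta$ acting in the variable $y$. These are also the coefficients of the heat expansion, so $u_k(x,0)=a_k(x)$. Let $E_k(t,\cdot)$ be the distribution on $\mathbb{R}^n$ whose Fourier transform is $(-(2\la)^{-1}\partial_\la)^k\cos t\la$, with $\la=|\xi|$. Given $L$, for every sufficiently large $\ell$ we have
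\begin{equation}\label{eq:hadamard}
\cos(tP)(x,\exp_xy)=\sum_{k=0}^\ell u_k(x,y)E_k(t,y)+G(t,x,y)\qquad(x\in K,\ \ |t|,|y|\le r_0),
\end{equation}
where $G$ is continuous, vanishes for $|y|>|t|$, and satisfies $|G|\le C|t|^L$.

\begin{lemma}\label{l:T}
\emph{1.} For every $L$ and every sufficiently large $\ell$,
\begin{equation}\label{eq:T}
T\vp=\sum_{k=0}^\ell u_k\,I^k\vp+Z\vp,\qquad\text{where}\quad |(Z\vp)(x,y)|\le Cr^L\int_{|z|\ge|y|}|\vp(z)|\,dz .
\end{equation}

\emph{2.} The map $T$ extends to a bounded operator $\cR_r\to\cL_r$. The operator $T-U$ is compact, has norm $O(r^2)$, and satisfies
\begin{equation}\label{eq:volterra}
|((T-U)\vp)(x,y)|\le C\int_{|y|}^r|\vp(s)|\,ds .
\end{equation}

\emph{3.} The operator $T$ is injective, its range is closed, and $D(r)=\min_{\vp\in\cR_r}\|\one-T\vp\|^2_{\cL_r}$.
\end{lemma}

\begin{proof}
1. Integrate \eqref{eq:hadamard} against $f(t)$. On taking Fourier transforms we see that $\int f(t)E_k(t,\cdot)\,dt=I^k\vp$. By \eqref{eq:abel}, the remainder is
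$$
(Z\vp)(x,y)=\int_{\mathbb{R}^n}G(z_1,x,y)\,\vp(z)\,dz .
$$
The kernel here is bounded by $Cr^L$ for $|z|<r$, and it vanishes for $|z|<|y|$.

2. The operator $Z$ has a bounded kernel, so it is Hilbert-Schmidt, with norm $O(r^{L+n})$. For $k\ge1$, the operator $u_kI^k$ is compact, and by \eqref{eq:I} its norm is $O(r^{2k})$. Each of these operators satisfies an estimate of the form \eqref{eq:volterra}.

3. If $T\vp=0$, then \eqref{eq:volterra} gives $|\vp(\rho)|\le C\int_\rho^r|\vp|$ for almost all $\rho \in (0,r)$, and $\vp=0$ by Gronwall's lemma. The sum of an isometric embedding and a compact operator has closed range. The last claim now follows from Lemma~\ref{l:distance}, as the smooth compactly supported $\vp$ are dense in $\cR_r$.
\end{proof}

\begin{lemma}\label{l:equality}
\emph{1.} If $D(r)=0$, then $V_{x,X}(r)$ is constant on $S_K$.

\emph{2.} If $r<r_0$, and $V_{x,X}(t)$ is constant on $S_K$ for each $t\le r_0$, then $D(r)=0$.
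\end{lemma}

\begin{proof}
1. By Lemma~\ref{l:T}, there is $\vp\in\cR_r$ with $T\vp=\one$. Multiplying this equation by $\theta^{1/2}$ and using \eqref{eq:volterra}, we get
$$
|\theta^{1/2}(x,\rho X)-\vp(\rho)|\le\varepsilon(\rho),\qquad\text{where}\quad \varepsilon(\rho)=C\int_\rho^r|\vp(s)|\,ds,
$$
almost everywhere. For almost every $\rho$, this holds at almost every point of $S_K$. It then holds on all of $S_K$, because $\theta$ is continuous and $K$ is the support of $m$. For such $\rho$, the oscillation of $\theta^{1/2}(x,\rho X)$ over $S_K$ is at most $2\varepsilon(\rho)$. Since $\varepsilon(\rho)\to0$ as $\rho\to r$, the claim follows.

2. Let $V(t)$ be the common density. As $\theta$ is smooth and radial, the metric $d\rho^2+V(\rho)^{2/(n-1)}g_{S^{n-1}}$ on $\{\rho \le r_0\}$ is smooth at the origin. Extend it to a complete rotationally symmetric metric on $\mathbb{R}^n$, which we call the model. In the model and in each ball $B(x,r_0)$ with $x\in K$, the Laplacian of a function $\psi$ of the distance to the center is $-\psi''-(V'/V)\psi'$. The integrals of $\psi$ over the two balls also agree.

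Take smooth radial initial data supported very near the center, with zero initial velocity. The wave in the model is radial. For $|t|\le r$, the same function of $t$ and $\rho$ solves the wave equation on $M$, and so it is the wave on $M$ with these data. Letting the data tend to the unit mass at the center, we find that $(T\vp)(x,y)$ depends only on $|y|$. This holds first for smooth $\vp$, and then by continuity on all of $\cR_r$.

Since $\theta$ also depends only on $|y|$, the range of $T$ lies in that of $U$. By Lemma~\ref{l:T}, the operator $U^{-1}T$ on $\cR_r$ is an injective compact perturbation of the identity. It is therefore surjective. As $\one=U(\theta^{1/2})$, the function $\one$ lies in the range of $T$.
\end{proof}

Since $r_0<R$ is arbitrary, this proves assertion 2 of the Theorem.

\subsection{The first Ledger condition that fails}\label{ss:ledger}

Let $J$ and $Q$ be as in assertion 3 of the Theorem, and let $r_0$ be small. Denote by $\bar\theta_j$ the mean of $\theta_j$ over $S_K$; it is zero for odd $j$. Put $\theta^0=1+\sum_{2 \le j\le J}\bar\theta_j\rho^j$. Then $\theta^0$ and $Q$ are polynomials in $y$, and
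$$
\theta=\theta^0+Q+O(\rho^{J+1}).
$$
Let $u_k^0$ be the coefficients \eqref{eq:transport} at the center of the rotationally symmetric metric with volume element $\theta^0dy$. They are smooth, radial and independent of $x$.

\begin{lemma}\label{l:coefficients}
For $0\le k\le J/2$,
$$
u_k=u_k^0+w_k+O(\rho^{J-2k+1}),\qquad\text{where}\quad w_k=-\frac{(J-k-1)!}{2\,(J-1)!}\,\nabla^{2k}Q .
$$
The polynomial $w_k$ is homogeneous of degree $J-2k$ in $y$ and has mean zero over $S_K$.
\end{lemma}

\begin{proof}
The functions $d_k=u_k-u_k^0$ are smooth in $y$, so the claim concerns their Taylor series. For $k=0$, it follows from $u_0=\theta^{-1/2}$.

Let $1\le k\le J/2$, and put $\eta=\rho\partial_\rho\log(\theta/\theta^0)$. This function is smooth and vanishes to order $J$. The Laplacian of a radial function involves the metric only through the volume density. Hence, subtracting the two transport equations, we get
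$$
\bigl(\rho\partial_\rho+k+\tfrac12\rho\partial_\rho\log\theta\bigr)d_k
=-\Delta d_{k-1}+\eta\,\bigl(\rho^{-1}\partial_\rho u^0_{k-1}-\tfrac12u_k^0\bigr).
$$
The last term is smooth and is $O(\rho^J)$. In normal coordinates, the operator $\Delta+\nabla^2$ does not lower the order of vanishing at $y=0$. By induction, the right hand side is therefore $\nabla^2w_{k-1}+O(\rho^{J-2k+1})$.

If the lowest Taylor term of $d_k$ has degree $d$, the operator on the left multiplies it by $d+k>0$. So $d_k$ has no terms of degree less than $J-2k$, and its term of degree $J-2k$ is $(J-k)^{-1}\nabla^2w_{k-1}=w_k$.

Finally, averaging over spheres and over $x$ commutes with $\nabla^2$, and the average of $Q$ is zero.
\end{proof}

\begin{lemma}\label{l:expansion}
We have $D(r)=c\,r^{n+2J}+O(r^{n+2J+1})$, with $c$ given by \eqref{eq:c}. Moreover, $c=0$ if and only if $Q=0$ on $S_K$.
\end{lemma}

\begin{proof}
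Since $\theta=1+O(r^2)$, replacing the measure $\theta\,dy\,dm$ of $\cL_r$ by $dy\,dm$ multiplies the minimum in Lemma~\ref{l:T} by $1+O(r^2)$. This does not affect the claim, so we use the latter measure. Then $\cR_r$ is a subspace of $\cL_r$.

Take $L\ge J+1$ and $\ell \ge J$ in \eqref{eq:T}, and put
$$
T_0=\sum_{k=0}^\ell u_k^0\,I^k,\qquad T_1=\sum_{0\le k\le J/2}w_k\,I^k .
$$
For $2k\le J$ we use Lemma~\ref{l:coefficients}, and for $2k>J$ only the boundedness of $u_k-u_k^0$. Together with \eqref{eq:I}, this gives the following estimates in the operator norm:
$$
T=T_0+T_1+O(r^{J+1}),\qquad T_0=\id+O(r^2),\qquad T_1=O(r^J).
$$
The operator $T_0$ maps $\cR_r$ to itself. The range of $T_1$ is orthogonal to $\cR_r$, because every $w_k$ has mean zero over $S_K$. Hence
\begin{equation}\label{eq:pyth}
\|\one-T\vp\|=\bigl(\|\one-T_0\vp\|^2+\|T_1\vp\|^2\bigr)^{1/2}+O(r^{J+1})\,\|\vp\| .
\end{equation}

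Let $\delta$ be the minimum of the left hand side. The function $\vp=T_0^{-1}\one$ satisfies $\|\vp-\one\|=O(r^2)\|\one\|$. Substituting it in \eqref{eq:pyth}, we get
$$
\delta\le\|T_1\one\|+O(r^{J+1})\|\one\|=O(r^J)\|\one\| .
$$
Now let $\vp$ be the minimizer. Then $\|T\vp\|\le\|\one\|$, and so $\|\vp\|\le2\|\one\|$ for small $r$. By \eqref{eq:pyth} and the bound just obtained, $\|\one-T_0\vp\|=O(r^J)\|\one\|$. As $J\ge2$, we again have $\|\vp-\one\|=O(r^2)\|\one\|$, and \eqref{eq:pyth} gives $\delta\ge\|T_1\one\|-O(r^{J+1})\|\one\|$. Thus
$$
\delta=\|T_1\one\|+O(r^{n/2+J+1}).
$$

By \eqref{eq:I},
$$
T_1\one=\sum_{0\le k\le J/2}w_k\,\frac{(r^2-\rho^2)^k}{4^kk!},
$$
which is homogeneous of degree $J$ in $(y,r)$. So $\|T_1\one\|^2=c\,r^{n+2J}$, and the expansion follows.

The integrand in \eqref{eq:c} is continuous and equals $Q^2$ when $|y|=1$. Hence $c=0$ forces $Q=0$ on $S_K$. The converse is clear.
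\end{proof}

This completes the proof of the Theorem.

As an example, let $m$ be the unit mass at $x$, and let $J=2$. Denote by $\Ric_0$ the traceless Ricci tensor and by $\omega_n$ the volume of the Euclidean unit ball. Then $Q=-\frac16\Ric_0(y,y)$, and
$$
D(r)=\frac{\omega_n\,\|\Ric_0\|^2}{72(n+2)(n+4)}\,r^{n+4}+O(r^{n+5}).
$$
Let $\tau$ be the scalar curvature and $\mathrm{Rm}$ the curvature tensor. By \cite{GV}, the coefficient of $\omega_nr^{n+4}/(360(n+2)(n+4))$ in the volume of a ball is $-3\|\mathrm{Rm}\|^2+8\|\Ric\|^2+5\tau^2+18\Delta\tau$. On the other hand, $360\,a_2=2\|\mathrm{Rm}\|^2-2\|\Ric\|^2+5\tau^2-12\Delta\tau$ and $a_1=\tau/6$. So the volume coefficient equals $5\|\Ric_0\|^2$ plus a function of $a_1$ and $a_2$, in agreement with the formula for $D$.

\subsection{Heat invariants and the Corollaries}\label{ss:cor}

\begin{lemma}\label{l:heat}
Let $(M,m)$ and $(M',m')$ be as in the Theorem, of the same dimension, with spectral measures $\mu$ and $\mu'$. If $\int a_k\,dm=\int a'_k\,dm'$ for all $k\le p$, then
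$$
W(\mu,r)=W(\mu',r)\bigl(1+O(r^{2p+2})\bigr).
$$
\end{lemma}

\begin{proof}
Let $r$ be small, and let $F\in\cE_r$ correspond to $\vp$. Then $F^2\in\cE_{2r}$ corresponds to the convolution $\psi=\vp*\vp$. Applying \eqref{eq:T} to $\psi$ at $y=0$, with $L\ge2p+2$ and $\ell \ge p$, we get
$$
\int F^2d\mu=\sum_{k=0}^\ell\Bigl(\int a_k\,dm\Bigr)(I^k\psi)(0)+O(r^L)\|\psi\|_{L^1},
$$
and likewise for $\mu'$. As $|\psi|\le\|\vp\|^2$, we have $|(I^k\psi)(0)|\le r^{2k}\|\vp\|^2$ by \eqref{eq:I}. Hence $\int F^2d\mu$ and $\int F^2d\mu'$ differ by $O(r^{2p+2})\|\vp\|^2$. By Lemma~\ref{l:T}, $\int F^2d\mu=\|T\vp\|^2\ge\frac12\|\vp\|^2$. So the ratio of the two integrals is $1+O(r^{2p+2})$, uniformly in $F \ne 0$. The claim follows from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:closed}]
Let $m$ be the normalized volume. Then $v(r)=\mathbf{P}(r)\,\vol\, M$ and $\mu=(\vol\, M)^{-1}\sum_i\delta_{\la_i}$. So the difference of the two sides of \eqref{eq:closed} is $D(r)/\vol\, M$, which is nonnegative.

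If $M$ is flat or locally rank-one symmetric, equality for $r<\inj\, M$ follows from assertion 2 of the Theorem. Otherwise $M$ is not harmonic, by (a) of Section~\ref{s:intro}. Then some Ledger condition fails, and assertion 3 applies with $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iso}]
Isospectral manifolds have the same dimension and volume, and hence the same measure $\mu$. By Corollary~\ref{c:closed} applied to $N$, for $r<\inj\, N$ the number $W(\mu,r)$ is the volume of a ball of radius $r$ in $N$. This gives the inequality.

If equality holds along a sequence of radii tending to zero, then $M$ is flat or locally rank-one symmetric, again by Corollary~\ref{c:closed}. Its small balls then have volume $W(\mu,r)$, so $M$ and $N$ have the same density. The possible densities are $t^{n-1}$ and $(a^{-1}\sin at)^{n-1}\cos^qat$, with $a^2$ real and nonzero, $q\in\{0,1,3,7\}$ and $q<n-1$. Each of them belongs to at most one simply connected flat or rank-one symmetric space.
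\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:local}]
Take the unit masses at $x$ and at $o$. By assertion 2 of the Theorem, $W(\mu_o,r)=\vol\, B(o,r)$ for small $r$. Lemma~\ref{l:heat} and the hypothesis then show that the deficit at $x$ is $O(r^{n+2p+1})$. By assertion 3, each $\theta_j(x,\cdot)$ with $j\le p$ is constant on the unit sphere. These constants can be read off the expansion of $\vol\, B(x,r)$, so they are those of $N$.

If this holds for all $x$ and $p$, then $M$ satisfies all the Ledger conditions with the constants of $N$. It is Einstein, hence analytic, and so it is harmonic with the density of $N$.
\end{proof}

\end{document}
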